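\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\I}{\mathcal I}
\newcommand{\Nn}{\mathcal N}

\begin{document}

\title{\Large\bf Bordered Determinants and the Correlations of\\ Classical Projection Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Repeated corank 1 projection of a matrix from the Gaussian, Laguerre or Jacobi unitary
ensemble produces an interlacing array of eigenvalues. Forrester and Nagao showed that its
correlations are determinants, and gave one formula for the kernel in all three cases. We give
a short proof which computes the correlations straight from their definition. The species are
integrated out one at a time, and at every stage the result is a single finite determinant,
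with one extra row and column for each observed point. Only linearity and elementary row and
column operations are needed to establish the determinant formula.
\end{abstract}

\section{Introduction}

The eigenvalues of the successive principal minors of a Hermitian matrix form an interlacing
triangular array. For the Gaussian unitary ensemble (GUE) this array is met well outside
random matrix theory. Baryshnikov \cite{Ba01} found that its largest entries describe the
departure times from a long series of queues. Johansson and Nordenstam \cite{JN06} and
Okounkov and Reshetikhin \cite{OR06} found the whole array in random tilings, where the
disordered region touches the boundary, and in \cite{JN06} it was shown to be a determinantal
point process. Forrester and Nagao \cite{FN08} placed it in a family of three, the classical
projection processes, belonging to the Gaussian, Laguerre and Jacobi weights. Their main
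result \cite[Proposition 2]{FN08} is a formula for all the correlation functions of these
processes. It is the basis of their study of the bulk and edge scaling limits.

Two derivations are given in \cite{FN08}. The first writes each interlacing condition as a
determinant containing a virtual variable, and then appeals to \cite[Lemma 3.4]{BFPS07}. That
lemma is a version of the Eynard--Mehta theorem \cite{EM98} for a growing number of particles,
and is proved by inverting a block operator within the theory of conditional $L$-ensembles
\cite{BR05}. The second follows \cite{NF98}. It uses infinite orthogonal expansions to rewrite
the density as a block determinant with a reproducing property, and integrates this by Laplace
expansion. More general distributions of the top row were treated by Defosseux \cite{De10},
and in a simplified account by Metcalfe \cite{Me13}. The shortest route known to us to results
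of Eynard--Mehta type is by way of a generating functional, as in Tracy and Widom \cite{TW04}
and Harnad and Orlov \cite{HO07}. There a test function is inserted at each level and the
average is reduced to a finite determinant. This is converted to a Fredholm determinant by the
identity $\det(1+AB)=\det(1+BA)$, the inverse of a triangular operator is factored out, and
the correlations are read off as coefficients.

The purpose of this paper is to prove the formula of Forrester and Nagao without generating
functionals, operators, virtual variables or infinite series. We hold the $r$ observed points
fixed and carry out the integrations which define the correlation, beginning with the smallest
species. Holding a variable fixed borders a determinant by one row and one column
(Lemma \ref{L}), and the bordered determinant keeps its form from one species to the next
(Proposition \ref{P}). After the last integration it has size $N+r$, with an $N\times N$
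identity matrix in the corner. Clearing the block beneath the identity leaves the $r\times r$
determinant of the kernel.

Both ingredients have precedents, and both are proved below. Integrating a determinant column
by column between interlacing limits is the familiar way to find the volume of a
Gelfand--Tsetlin polytope; see \cite{Ba01,Ol13} for such volumes. Lemma \ref{L} is a variant of
the bordered Andr\'eief identity of Kieburg and Guhr \cite{KG10}. For a single species, that
identity has been used to write the correlations as a bordered determinant (see
e.g.~\cite{Ku15}), and the passage from there to a kernel is standard. The step we have not
found in the literature is to carry the border through all the species.

Section 2 defines the process and states the result. The determinant formula is proved in
Section 3, for an arbitrary weight, and the kernel is evaluated for the classical weights in
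Section 4. Section 5 contains some further remarks on the method.

\section{The projection process and its kernel}

\subsection{The joint probability density}

Let $w\ge0$ be a weight function on $\mathbb R$ with finite moments and positive integral.
For $n=1,\dots,N$, species $n$ consists of $n$ variables
$x^{(n)}=(x^{(n)}_1,\dots,x^{(n)}_n)$. The projection process has the joint probability
density function (PDF) \cite[Eq.~(4.1)]{FN08}
\begin{equation}\label{pdf}
P=\frac1C\prod_{j=1}^N w(x_j^{(N)})\prod_{1\le j<k\le N}(x_j^{(N)}-x_k^{(N)})
\prod_{n=1}^{N-1}\chi(x^{(n+1)}\succ x^{(n)}).
\end{equation}
Here $C$ is the normalization, $\chi(A)$ is the indicator of $A$, and $u\succ x$ means that
$u_j>x_j\ge u_{j+1}$ for $j=1,\dots,n$. In particular each species is strictly decreasing.
Allowing equality on one side alters $P$ only on a null set, and makes the identities below
hold at every point.

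For a function $F$ of $n$ variables and a list $y=(y_1,\dots,y_m)$, put
\begin{equation}\label{pin}
\I_y[F]=\sum_{j_1,\dots,j_m\ \mathrm{distinct}}\ \int
F(x_1,\dots,x_n)\Big|_{x_{j_1}=y_1,\dots,x_{j_m}=y_m}\
\prod_{j\notin\{j_1,\dots,j_m\}}dx_j .
\end{equation}
This is the ordinary integral if $m=0$, and is zero if $m>n$. It does not change when the
arguments of $F$ are permuted.

Now fix points $z_\alpha=(s_\alpha,y_\alpha)\in\{1,\dots,N\}\times\mathbb R$,
$\alpha=1,\dots,r$. Write $\I^{(n)}$ for the operation (\ref{pin}) applied to species $n$,
with $y$ the list of those $y_\alpha$ for which $s_\alpha=n$. The correlation for finding a
particle of species $s_\alpha$ at $y_\alpha$, for each $\alpha$, is by definition
\begin{equation}\label{rho}
\rho(z_1,\dots,z_r)=\I^{(N)}\cdots\I^{(2)}\I^{(1)}[P].
\end{equation}
For $r=0$ this is the total probability, $1$.

\subsection{The kernel}

Let $p_j$, of degree $j$, be orthogonal polynomials for $w$, and let $\Nn_j=\int wp_j^2$.
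For $1\le n\le N$ and integers $l\le N$ define
\begin{align}
\phi(s,x;t,y)&=\begin{cases}\chi(y>x)\,\dfrac{(y-x)^{t-s-1}}{(t-s-1)!},&s<t\\[1ex]
0,&s\ge t,\end{cases}\label{phi}\\[1ex]
\Phi_l(n,x)&=\frac1{\Nn_{N-l}}\,\frac{d^{N-n}}{dx^{N-n}}\,p_{N-l}(x),\label{Phi}\\[1ex]
\Psi_l(n,x)&=\begin{cases}w(x)p_{N-l}(x),&n=N\\[.5ex]
\displaystyle\int\phi(n,x;N,u)\,w(u)p_{N-l}(u)\,du,&n<N.\end{cases}\label{Psi}
\end{align}
Thus $\Phi_l(n,\cdot)$ is a polynomial of degree $n-l$ for $l\le n$, and is zero for $l>n$.
In particular $\kappa_n:=\Phi_n(n,\cdot)$ is a non-zero constant.

The classical weights, with $a,b>-1$, and the quantities attached to them are
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 & w(y) & p_j(y) & Q(y) & e_j\\ \hline
\text{Gaussian} & e^{-y^2} & H_j(y) & 1 & (-1)^j\\
\text{Laguerre} & y^ae^{-y}\chi(y>0) & L_j^{(a)}(y) & y & j!\\
\text{Jacobi} & y^a(1-y)^b\chi(0<y<1) & P_j^{(a,b)}(1-2y) & y(1-y) & j!
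\end{array}
\end{equation}
and the respective values of $\Nn_j$ are
\[
2^jj!\sqrt\pi,\qquad \frac{\Gamma(j+a+1)}{j!},\qquad
\frac{\Gamma(j+a+1)\Gamma(j+b+1)}{j!\,(2j+a+b+1)\Gamma(j+a+b+1)}.
\]
For $n\le N$ put $w^{(n)}=wQ^{N-n}$. This is the same classical weight with $a$ and $b$, where
present, increased by $N-n$. Its polynomials and their squared norms are written $p_j^{(n)}$
and $\Nn_j^{(n)}$. The Rodrigues formula \cite[Sections 4.3, 5.1, 5.5]{Sz75} then reads
\begin{equation}\label{rod}
w^{(n)}(y)\,p_j^{(n)}(y)=\frac1{e_j}\,\frac{d^j}{dy^j}\,w^{(n-j)}(y).
\end{equation}

\begin{thm}\label{T}
{\rm (i)} For every $r\ge1$ the correlations of the PDF (\ref{pdf}) are
\begin{equation}\label{det}
\rho(z_1,\dots,z_r)=\det[K(z_\alpha;z_\beta)]_{\alpha,\beta=1,\dots,r},
\end{equation}
where
\begin{equation}\label{K}
K(s,x;t,y)=-\phi(s,x;t,y)+\sum_{l=1}^t\Psi_l(s,x)\Phi_l(t,y).
\end{equation}
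{\rm (ii)} For the classical weights (\ref{table}),
\begin{align}
\Psi_l(n,x)&=(-1)^{N-n}\frac{e_{n-l}}{e_{N-l}}\,w^{(n)}(x)\,p^{(n)}_{n-l}(x),
&& l\le n,\label{c1}\\
\Psi_l(n,x)&=\frac{(-1)^{N-l}}{e_{N-l}}\int_x^\infty
\frac{(u-x)^{l-n-1}}{(l-n-1)!}\,w^{(l)}(u)\,du,&& l>n,\label{c2}\\
\Phi_l(n,x)&=(-1)^{N-n}\frac{e_{N-l}}{e_{n-l}}\,
\frac{p^{(n)}_{n-l}(x)}{\Nn^{(n)}_{n-l}},&& l\le n.\label{c3}
\end{align}
\end{thm}

Parts (i) and (ii) together are \cite[Proposition 2]{FN08}, where $\Psi_l(n,x)$ and
$\Phi_l(n,x)$ are written $\Psi^n_{n-l}(x)$ and $\Phi^n_{n-l}(x)$. We have corrected one
misprint. The Jacobi constant $e_j$ appears there as $2^jj!$, whereas on the interval $(0,1)$
the Rodrigues formula requires $j!$, as the case $j=1$ shows.

\section{Calculation of the correlations}

\subsection{A bordering identity}

\begin{lemma}\label{L}
Let $v(x)$ be a column vector of $n+q$ functions, let $B$ be a constant $(n+q)\times q$
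matrix, and let $g_1,\dots,g_n$ be functions such that each $g_jv$ is integrable. For
$y=(y_1,\dots,y_m)$,
\begin{multline}\label{border}
\I_y\Big[\prod_{j=1}^ng_j(x_j)\,\det[v(x_1),\dots,v(x_n),B]\Big]\\
=\det\begin{bmatrix}
\int g_1v\ \cdots\ \int g_nv & B & v(y_1)\ \cdots\ v(y_m)\\[1ex]
[-g_j(y_\alpha)]_{\substack{\alpha=1,\dots,m\\ j=1,\dots,n}} & 0 & 0
\end{bmatrix}.
\end{multline}
\end{lemma}

\begin{proof}
Expand the right hand side by linearity in its last $m$ rows, keeping from the $\alpha$th of
these only the entry in column $j_\alpha$. A term vanishes unless $j_1,\dots,j_m$ are distinct.
If they are, interchange column $j_\alpha$ with the column containing $v(y_\alpha)$, for each
$\alpha$. This costs a factor $(-1)^m$, and the last $m$ rows become
$[\,0\ \ 0\ \ \mathrm{diag}(-g_{j_\alpha}(y_\alpha))\,]$. The term therefore equals
\[
\prod_{\alpha=1}^m g_{j_\alpha}(y_\alpha)\,\det[c_1,\dots,c_n,B],
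\]
where $c_{j_\alpha}=v(y_\alpha)$, and $c_j=\int g_jv$ for all other $j$. By linearity in the
columns, this is the term $(j_1,\dots,j_m)$ of the sum (\ref{pin}) on the left hand side.
\end{proof}

\subsection{Integration over the lower species}

Both sides of (\ref{det}) are symmetric in the points, so we may suppose that
$s_1\le\dots\le s_r$. The species below $n$ contribute to (\ref{rho}) the function $V_n$ of
$x^{(n)}$ given by
\begin{equation}\label{V}
V_1=1,\qquad V_{n+1}(u)=\I^{(n)}\big[\chi(u\succ x)\,V_n(x)\big].
\end{equation}
It vanishes unless its arguments are strictly decreasing. Introduce the determinant
\begin{equation}\label{D}
D_n(x_1,\dots,x_n)=\det\begin{bmatrix}
\Phi_l(n,x_j) & \Phi_l(z_\beta)\\[.5ex]
-\phi(z_\alpha;n,x_j) & -\phi(z_\alpha;z_\beta)
\end{bmatrix}.
\end{equation}
Its rows are labelled by $l=1,\dots,n$ followed by the $\alpha$ with $s_\alpha<n$, and its
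columns by $j=1,\dots,n$ followed by the $\beta$ with $s_\beta<n$. It has the form
$\det[v(x_1),\dots,v(x_n),B]$ required in Lemma \ref{L}.

Apply that lemma to $D_n$ and $\I^{(n)}$, with any admissible $g_j$. The new column
$v(y_\beta)$, for $s_\beta=n$, has the entries $\Phi_l(z_\beta)$ and $-\phi(z_\alpha;z_\beta)$.
The zeros in the new rows are also values of $-\phi(z_\alpha;z_\beta)$, since for them
$s_\beta\le s_\alpha=n$. Hence
\begin{equation}\label{step}
\I^{(n)}\Big[\prod_{j=1}^ng_j(x_j)\,D_n(x)\Big]=\det\begin{bmatrix}
\int g_j(x)\Phi_l(n,x)\,dx & \Phi_l(z_\beta)\\[.5ex]
-G_j(z_\alpha) & -\phi(z_\alpha;z_\beta)
\end{bmatrix},
\end{equation}
where now $s_\alpha,s_\beta\le n$, and
\begin{equation}\label{G}
G_j(z_\alpha)=\begin{cases}\int\phi(z_\alpha;n,x)\,g_j(x)\,dx,&s_\alpha<n\\
g_j(y_\alpha),&s_\alpha=n.\end{cases}
\end{equation}
All the integrations in (\ref{rho}) will be done by this one formula.

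\begin{prop}\label{P}
For $1\le n\le N$ and $x_1>\dots>x_n$ we have $D_n(x)=\kappa_1\cdots\kappa_nV_n(x)$.
\end{prop}

\begin{proof}
For $n=1$ both sides equal $\kappa_1$. Suppose the result holds for some $n<N$, and fix
$u_1>\dots>u_{n+1}$. Let $g_j$ be the indicator of $[u_{j+1},u_j)$, so that
$\chi(u\succ x)=\prod_jg_j(x_j)$. In view of (\ref{V}), it is enough to show that $D_{n+1}(u)$
is $\kappa_{n+1}$ times the determinant (\ref{step}).

Row $l=n+1$ of $D_{n+1}(u)$ consists of $n+1$ entries $\kappa_{n+1}$ followed by zeros,
because $\Phi_{n+1}(z_\beta)=0$ for $s_\beta\le n$. Subtract column $j+1$ from column $j$, for
$j=1,\dots,n$ in turn. The only non-zero entry left in that row is $\kappa_{n+1}$, on the
diagonal, so we may take out this factor and delete its row and column. By (\ref{Phi}) and
(\ref{phi}), the entries remaining in column $j\le n$ are
\begin{align*}
\Phi_l(n+1,u_j)-\Phi_l(n+1,u_{j+1})&=\int g_j(x)\Phi_l(n,x)\,dx,\\
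-\phi(z_\alpha;n+1,u_j)+\phi(z_\alpha;n+1,u_{j+1})&=-G_j(z_\alpha).
\end{align*}
Each of these is the fundamental theorem of calculus, except for the second when $s_\alpha=n$,
which says that $\chi(u_j>y_\alpha)-\chi(u_{j+1}>y_\alpha)=g_j(y_\alpha)$. What remains is
therefore (\ref{step}).
\end{proof}

\subsection{Integration over the top species}

\begin{proof}[Proof of Theorem \ref{T}(i)]
Take $g_j(x)=\Psi_j(N,x)=w(x)p_{N-j}(x)$ for $j=1,\dots,N$. All integrals below converge
absolutely, since $w$ has finite moments and the entries of $D_N$ grow at most polynomially.
By the Vandermonde formula, $\prod_jw(x_j)\prod_{j<k}(x_j-x_k)$ is a constant multiple of
$\det[g_j(x_k)]$. So Proposition \ref{P} gives
\[
\rho(z_1,\dots,z_r)=c\,\I^{(N)}\big[\chi(x_1>\dots>x_N)\det[g_j(x_k)]\,D_N(x)\big],
\]
with $c$ independent of $r$ and of the points. Expand the first determinant as
$\sum_\sigma\mathrm{sgn}(\sigma)\prod_jg_j(x_{\sigma(j)})$, and in the term $\sigma$ rename
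$x_{\sigma(j)}$ as $x_j$. The sign is absorbed by the antisymmetric function $D_N$. The $N!$
orderings fill out $\mathbb R^N$ apart from ties, where $D_N=0$. Thus
\[
\rho(z_1,\dots,z_r)=c\,\I^{(N)}\Big[\prod_{j=1}^Ng_j(x_j)\,D_N(x)\Big],
\]
and (\ref{step}) applies once more. Here $\int g_j(x)\Phi_l(N,x)\,dx=\delta_{l,j}$ by
orthogonality, and $G_j(z_\alpha)=\Psi_j(z_\alpha)$ by (\ref{Psi}). Therefore
\begin{equation}\label{final}
\rho(z_1,\dots,z_r)=c\,\det\begin{bmatrix}
\delta_{l,j} & \Phi_l(z_\beta)\\[.5ex]
-\Psi_j(z_\alpha) & -\phi(z_\alpha;z_\beta)
\end{bmatrix}_{\substack{l,j=1,\dots,N\\ \alpha,\beta=1,\dots,r}}.
\end{equation}
The case $r=0$ shows that $c=1$. Add $\Psi_l(z_\alpha)$ times row $l$ to row $\alpha$, for all
$l$ and $\alpha$. The lower left block becomes zero. The lower right block becomes
$[K(z_\alpha;z_\beta)]$, because $\Phi_l(z_\beta)=0$ for $l>s_\beta$.
\end{proof}

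\section{The classical weights}

It remains to evaluate (\ref{Phi}) and (\ref{Psi}). As in \cite{FN08}, this is done with the
Rodrigues formula.

\begin{proof}[Proof of Theorem \ref{T}(ii)]
From (\ref{phi}) and (\ref{Psi}),
\begin{equation}\label{rec}
\Psi_l(n,x)=\int_x^\infty\Psi_l(n+1,u)\,du\qquad(n<N),
\end{equation}
while (\ref{rod}) says that $e_{N-l}\Psi_l(N,\cdot)$ is the derivative of $w^{(l)}$ of order
$N-l$. Since $a,b>-1$, the derivatives of $w^{(l)}$ of lower order vanish at any finite
endpoint of the support. They are therefore absolutely continuous on $\mathbb R$, and they
decay faster than any power at $\pm\infty$. Each use of (\ref{rec}) thus removes one derivative
and changes the sign, so that
\begin{equation}\label{der}
\Psi_l(n,x)=\frac{(-1)^{N-n}}{e_{N-l}}\,\frac{d^{n-l}}{dx^{n-l}}\,w^{(l)}(x)
\qquad(l\le n).
\end{equation}
By (\ref{rod}) this is (\ref{c1}). Starting from $n=l$, a further $l-n$ uses of (\ref{rec})
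give (\ref{c2}).

Next let $k,l\le n$. Integrate by parts $N-n$ times, using (\ref{Phi}) and (\ref{rec}). There
are no boundary terms, by (\ref{der}), and so
\[
\int\Phi_l(n,x)\Psi_k(n,x)\,dx=\int\Phi_l(N,x)\Psi_k(N,x)\,dx=\delta_{k,l}.
\]
By (\ref{c1}), these integrals determine the coefficients of the polynomial $\Phi_l(n,\cdot)$
in the orthogonal basis $\{p^{(n)}_{n-k}\}_{k\le n}$. Only the coefficient with $k=l$ is
non-zero, and its value gives (\ref{c3}).
\end{proof}

This completes the proof of Theorem \ref{T}. The asymptotic analysis in
\cite[Section 5]{FN08}, which we do not revisit, also uses a series form of the kernel. That
form is a quick consequence of the theorem.

\begin{cor}
For the classical weights put
\[
T_l=(-1)^{s-t}\,\frac{e_{s-l}}{e_{t-l}}\,
\frac{w^{(s)}(x)\,p^{(s)}_{s-l}(x)\,p^{(t)}_{t-l}(y)}{\Nn^{(t)}_{t-l}}.
\]
Then $K(s,x;t,y)=\sum_{l=1}^tT_l$ for $s\ge t$, and $K(s,x;t,y)=-\sum_{l\le0}T_l$ for $s<t$.
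For each $x$ the latter series converges in $L^2(w^{(t)}(y)\,dy)$.
\end{cor}

\begin{proof}
For $l\le\min(s,t)$ we have $T_l=\Psi_l(s,x)\Phi_l(t,y)$, which settles the case $s\ge t$. For
$s<t$, (\ref{rec}) gives $\int\phi(s,x;t,u)\Psi_l(t,u)\,du=\Psi_l(s,x)$. The polynomials
$p_j^{(t)}$ are complete in $L^2(w^{(t)})$ \cite[Theorems 3.1.5 and 5.7.1]{Sz75}, so by
(\ref{c1}) and (\ref{c3}) the orthogonal expansion of $\phi(s,x;t,\cdot)$ is
$\sum_{l\le t}\Psi_l(s,x)\Phi_l(t,\cdot)$. Substitute this in (\ref{K}).
\end{proof}

\section{Discussion}

The two terms of the kernel have a plain origin in (\ref{final}). The term $-\phi$ is the corner
of the border, built up while the lower species are integrated out, and the sum over $l$ comes
from eliminating the identity block. Up to constants, the row which enters at species $n$ is a
row of ones, and it accounts for the extra particle. This is why no virtual variable, and no
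counterpart of Assumption (A) in \cite[Lemma 3.4]{BFPS07}, is required.

One may also stop before the last integration. Suppose that the top species is fixed at
$x_1>\dots>x_N$ and that all $s_\alpha<N$. The correlation is then $V_N(x)$ divided by its value
for $r=0$. By Proposition \ref{P} this ratio is the determinant of the Schur complement of the
block $[\Phi_l(N,x_j)]$ in (\ref{D}). Inverting that block is Lagrange interpolation, so the
kernel is
\[
-\phi(s,x;t,y)+\sum_{j=1}^N\phi(s,x;N,x_j)\,\frac{d^{N-t}}{dy^{N-t}}
\prod_{k\ne j}\frac{y-x_k}{x_j-x_k}.
\]
This is a form of Metcalfe's kernel \cite{Me13} for uniformly distributed Gelfand--Tsetlin
patterns with a given top row. Proposition \ref{P} is thus equivalent to that known result, and
the argument of Section 3.2 is a direct proof of it.

\end{document}
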